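\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\title{Separating regularity properties on the generalized reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sacks}{\mathbb{S}}
\newcommand{\silver}{\mathbb{V}}
\newcommand{\statsilver}{\mathbb{V}^{\mathsf{stat}}}
\newcommand{\miller}{\mathbb{M}}
\newcommand{\fullmiller}{\mathbb{M}_{\mathsf{full}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Meas}{\mathsf{Meas}}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\levy}{\mathsf{Coll}(\kappa,{<}\lambda)}
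\newcommand{\DC}{\mathrm{DC}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\conc}{{}^{\smallfrown}}
\newcommand{\red}{\vartriangleright}
\newcommand{\nred}{\ntriangleright}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. We study when the regularity of all sets of $\kappa$-reals for one kind of tree implies their regularity for another. Silver measurability of all sets turns out to imply Miller measurability exactly when $\kappa$ is not inaccessible, which answers a question of Laguzzi. The independence half is an instance of a general method. We show that, for the continuity form of regularity, an implication holds in all extensions of the generalized Solovay model that satisfy $\DC_\kappa$ and add no $\kappa$-sequences if and only if it is witnessed by $\kappa$ many continuous maps. For this form we obtain the complete diagram of the Sacks, Silver, Miller and full Miller properties at successor and at weakly compact cardinals.
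\end{abstract}

\section{Introduction and basic definitions}

Several regularity properties can hold for all subsets of $2^\kappa$ and $\kappa^\kappa$, with $\kappa$ uncountable, in a model of $\mathrm{ZF}+\DC_\kappa$. The known models are variants of Solovay's, and they make these properties true together. This paper is about making one of them true and another false.

\textsf{Basic Notation.} Throughout, $\kappa$ is regular and uncountable, and $|\kappa^{<\kappa}|=\kappa$. Inaccessible means strongly inaccessible. The alphabet $\Sigma$ is $2$ or $\kappa$, and a \emph{word} is a sequence of length $<\kappa$. The topology of $\Sigma^\kappa$ is generated by the cones $U_t:=\{x:t\subseteq x\}$, for words $t$. A function into $\kappa^\kappa$ is continuous iff each of its coordinates is locally constant.

A \emph{pattern} is a sequence $s$ over $\Sigma\cup\{*\}$, and a \emph{filling} of $s$ is obtained by replacing each star by a letter of $\Sigma$. If $s$ has length $\kappa$ and $\kappa$ many stars, the set $[s]$ of its fillings is a \emph{cube}, and $e_s:\Sigma^\kappa\to[s]$ is the map that writes its argument into the stars.

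A \emph{scheme} is a $\subseteq$-preserving map $u\mapsto t_u$ from $\Sigma^{<\kappa}$ to itself such that, for each $u$, the words $t_{u\conc\xi}$ properly extend $t_u$ and the map $\xi\mapsto t_{u\conc\xi}(|t_u|)$ is injective. It is \emph{full} if all these maps are also onto $\Sigma$. Its \emph{body} is the range of $x\mapsto\bigcup_{\alpha<\kappa}t_{x\rs\alpha}$. We identify trees with their sets of branches, and consider the following families:
\begin{itemize}
\item $\sacks$ (\emph{Sacks}): the bodies of schemes on $\Sigma=2$;
\item $\silver$ (\emph{Silver}): the cubes in $2^\kappa$; those with stationarily many stars form $\statsilver$;
\item $\miller$ (\emph{Miller}): the bodies of schemes on $\Sigma=\kappa$;
\item $\fullmiller$ (\emph{full Miller}): the bodies of full schemes on $\Sigma=\kappa$.
\end{itemize}
Thus all our trees are closed under unions of chains of length $<\kappa$, as in \cite{FKK16,Sc17}. One may also allow a Miller tree to have some splitting nodes with fewer than $\kappa$ successors. These can be pruned away, so nothing below is affected.

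\begin{definition}
A set $\PP$ of subsets of $\Sigma^\kappa$ is a \emph{tree family} if it contains every cube, and for each $A\in\PP$ there is a homeomorphism $e:\Sigma^\kappa\to A$ that sends members of $\PP$ to members of $\PP$. We call $e$ a \emph{parametrization} of $A$.
\end{definition}

Composing schemes, or patterns, shows that $\sacks$, $\silver$, $\miller$ and $\fullmiller$ are tree families.

\begin{definition}
A set $A$ is \emph{homogeneous} for $X$ if $A\subseteq X$ or $A\cap X=\emptyset$. A set $X\subseteq\Sigma^\kappa$ is $\PP$-\emph{measurable} if every member of $\PP$ includes a member of $\PP$ that is homogeneous for $X$. We write:
\begin{itemize}
\item[-] $\Meas(\PP)$ if every subset of $\Sigma^\kappa$ is $\PP$-measurable;
\item[-] $\Cont(\PP)$ if every function $\Sigma^\kappa\to\kappa^\kappa$ has a continuous restriction to some member of $\PP$;
\item[-] $\PP\red\QQ$ if there are continuous maps $f_i:\Sigma^\kappa\to\kappa^\kappa$, $i<\kappa$, such that for each $A\in\PP$ some $f_i[A]$ includes a member of $\QQ$.
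\end{itemize}
\end{definition}

For tree families, $\Cont(\PP)$ implies $\Meas(\PP)$. The relation $\red$ expresses the usual way of proving an implication between regularity properties, namely by taking continuous preimages (see \cite{BL99}).

The club filter lacks the Baire property \cite{HS01}, and it is not measurable for trees that split on clubs \cite{FKK16,La15}. For those trees, Friedman, Khomskii and Kulikov \cite{FKK16} studied implications and separations at the level $\mathbf{\Delta}^1_1$. Without the club requirement much more regularity is possible. Schlicht \cite{Sc17} obtained the perfect set property and Banach--Mazur determinacy for all $\On^\kappa$-definable sets by a Levy collapse, and Schlicht and Szir\'aki \cite{SS23} extended this to open dihypergraph dichotomies. Laguzzi \cite{La15} obtained $\fullmiller$-measurability of these sets and, for inaccessible $\kappa$, their $\statsilver$-measurability.

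For $\kappa=\omega$, Laguzzi \cite{La14} used Shelah's amalgamation \cite{Sh84,Sh85} to build a model in which all sets are Silver measurable and some set is not Miller measurable. He asked whether this can be done for uncountable $\kappa$ \cite[Q.5]{La15}. The answer depends on $\kappa$.

\begin{theorem}\label{thm:silver-miller}
\begin{itemize}
\item[(a)] \textup{(ZF)} If $\kappa$ is not inaccessible, then $\Meas(\silver)$ implies $\Meas(\fullmiller)$, and hence $\Meas(\miller)$.
\item[(b)] Let $\kappa$ be inaccessible in a model of \textup{ZFC}. Then some extension with no new words of ordinals satisfies $\mathrm{ZF}+\DC_\kappa$, $\Cont(\silver)$, $\Meas(\statsilver)$ and $\neg\Meas(\miller)$.
\end{itemize}
\end{theorem}

Our main result says that continuous maps are the only obstacle to a separation. Let $W$ be the generalized Solovay model obtained by collapsing an inaccessible $\lambda>\kappa$ to $\kappa^+$; it is defined in section \ref{sec:good}. Call a generic extension of $W$ \emph{tame} if it satisfies $\DC_\kappa$ and has no new $\kappa$-sequences of ordinals.

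\begin{theorem}\label{thm:main}
For tree families $\PP,\QQ\in W$ the following are equivalent:
\begin{itemize}
\item[(i)] $\PP\red\QQ$ holds in $W$;
\item[(ii)] every tame extension satisfying $\Cont(\PP)$ satisfies $\Cont(\QQ)$;
\item[(iii)] every tame extension satisfying $\Cont(\PP)$ satisfies $\Meas(\QQ)$.
\end{itemize}
Moreover, for any tree families $\QQ_1,\dots,\QQ_n\in W$ there is a single tame extension in which every $\Meas(\QQ_j)$ fails, while $\Cont(\PP)$ holds for every tree family $\PP\in W$ such that $\PP\nred\QQ_j$ for all $j$.
\end{theorem}

In particular $\red$ is transitive in $W$, and every assignment of truth values to finitely many statements $\Cont(\PP)$ that respects $\red$ is realized. The separation problem is thereby reduced to a question about trees and continuous maps. For the standard families we prove the following.

\begin{theorem}\label{thm:diagram}
In $W$ we have:
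\begin{itemize}
\item[(a)] $\fullmiller\red\miller\red\sacks$ and $\silver\red\sacks$, but $\sacks\nred\miller$ and $\fullmiller\nred\silver$;
\item[(b)] $\silver\red\fullmiller$ iff $\silver\red\miller$ iff $\kappa$ is not inaccessible;
\item[(c)] $\miller\red\fullmiller$ if $\kappa$ is a successor, and $\miller\nred\fullmiller$ if $\kappa$ is weakly compact.
\end{itemize}
\end{theorem}

So the diagrams for $\Cont$ are
\[
\begin{array}{ll}
\silver\Rightarrow\fullmiller\Leftrightarrow\miller\Rightarrow\sacks & \quad(\kappa\text{ a successor}),\\[2pt]
\fullmiller\Rightarrow\miller\Rightarrow\sacks\Leftarrow\silver & \quad(\kappa\text{ weakly compact}).
\end{array}
\]
The displayed arrows are theorems of ZF. Every arrow that does not follow from them fails in a tame extension, in the strong form $\Cont(\PP)\wedge\neg\Meas(\QQ)$. Weak compactness is meant after the collapse; it holds, for instance, if $\kappa$ is a supercompact cardinal made indestructible as in \cite{Lv78}. For arbitrary $\kappa$, and for $\Meas$ as well as for $\Cont$, we decide every implication between the four properties other than the one from $\miller$ to $\fullmiller$. The cases of that one which remain open are listed in section \ref{sec:questions}.

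For $\kappa=\omega$, full Miller measurability of all sets is equivalent to the Baire property of all sets \cite{KL17}. It therefore yields both Silver measurability and Banach--Mazur determinacy. Neither consequence survives at an uncountable cardinal, and no large cardinal is needed to see this.

\begin{theorem}\label{thm:full}
For each of the following statements, every model of \textup{ZFC} with $\kappa^{<\kappa}=\kappa>\omega$ has an extension with no new words of ordinals that satisfies $\mathrm{ZF}+\DC_\kappa$ and the statement.
\begin{itemize}
\item[(a)] $\Cont(\fullmiller)$ holds and $\Meas(\silver)$ fails.
\item[(b)] $\Cont(\PP)$ holds for every tree family $\PP$, and some Banach--Mazur game of length $\kappa$ is undetermined.
\end{itemize}
\end{theorem}

The proofs build on two known ideas. One is Schlicht's use of generic trees all of whose branches have good quotients \cite{Sc17}, adapted to Silver trees in \cite{La15}. The other is the notion of a balanced condition, from the work of Larson and Zapletal over the classical Solovay model \cite{LZ20}. To combine them we must put a single condition below $2^\kappa$ balanced conditions, one for each point of a cube, although these points are far from mutually generic. The new tool for this is a notion of thin set, defined by prediction on stationary sets.

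The paper is organized as follows. Section \ref{sec:zf} proves the implications. Sections \ref{sec:good} and \ref{sec:thin} treat generic cubes and thin sets. Section \ref{sec:forcing} introduces the forcing and proves Theorem \ref{thm:main}. Sections \ref{sec:silver} and \ref{sec:miller} contain the concrete separations, and section \ref{sec:questions} some questions.

\section{Implications provable without choice}\label{sec:zf}

This section is in ZF. All choices are made from the well-orderable set of words. We say that $\PP\red\QQ$ holds \emph{with sections} if the witnessing maps can be chosen so that, for each $A\in\PP$, there are $i<\kappa$, $C\in\QQ$ and a continuous $\iota:C\to A$ such that $f_i\circ\iota$ is the identity.

\begin{lemma}\label{lem:transfer}
Let $\PP,\QQ$ be tree families.
\begin{itemize}
\item[(a)] $\Cont(\PP)$ implies $\Meas(\PP)$.
\item[(b)] If a single map witnesses $\PP\red\QQ$, then $\Meas(\PP)$ implies $\Meas(\QQ)$.
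\item[(c)] If $\PP\red\QQ$ holds with sections, then $\Cont(\PP)$ implies $\Cont(\QQ)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $e$ parametrizes $A$ and $A'$ is homogeneous for $e^{-1}[X]$, then $e[A']\subseteq A$ is homogeneous for $X$. So $\Meas$ holds for a tree family as soon as each set has one homogeneous member.

(a) If the characteristic function of $X$ is continuous on a member of $\PP$ with parametrization $e$, then it is constant on some $e[U_t]$, and $U_t$ is a cube.

(b) If $A$ is homogeneous for $f^{-1}[X]$, then $f[A]$ is homogeneous for $X$.

(c) Given $F$, extend it arbitrarily to $\kappa^\kappa$. Code the functions $F\circ f_i$ into one, using a bijection $\kappa\times\kappa\to\kappa$. This gives $A\in\PP$ on which all of them are continuous. Then $F\rs C=F\circ f_i\circ\iota$ is continuous.
\end{proof}

\begin{remark}\label{rem:easy}
The identity witnesses $\silver\red\sacks$ and $\fullmiller\red\miller$. For $\miller\red\sacks$, let $f:\kappa^\kappa\to2^\kappa$ replace each letter $\xi$ by $\xi$ zeros followed by a one. This is a homeomorphic embedding. Given a scheme $(t_u)$ on $\kappa$, the longest common initial segments of the translations of $t_{u\conc0}$ and $t_{u\conc1}$, for $u\in2^{<\kappa}$, form a scheme on $2$ whose body lies in the image of the given body. So each of these three relations holds with a single map and with sections.
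\end{remark}

\begin{lemma}\label{lem:silver-full}
If $\kappa$ is not inaccessible, then $\silver\red\fullmiller$ holds with a single map and with sections.
\end{lemma}

\begin{proof}
Fix $\mu<\kappa$ with $2^\mu=\kappa$. There are $\kappa$ patterns over $\{0,1,*\}$ of length $<\kappa$ with at least $\mu$ stars, and each has $\kappa$ fillings. By a recursion of length $\kappa$, assign a different filling to each pair consisting of such a pattern and an ordinal below $\kappa$. This yields $c:2^{<\kappa}\to\kappa$ that takes every value on the fillings of each of these patterns.

Fix an injection $n:2^{<\kappa}\to\kappa$. Let $\ell(t)$ be the least ordinal greater than $|t|$ and greater than $n(t\rs\alpha)$ for all $\alpha\le|t|$. For $x\in2^\kappa$ define a continuous increasing sequence of ordinals, and a $\kappa$-real $f(x)$, by
\[
\beta_0=0,\qquad \beta_{\xi+1}=\ell(x\rs\beta_\xi),\qquad f(x)(\xi)=c(x\rs\beta_{\xi+1}).
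\]
Call the words $t=x\rs\beta_\xi$ \emph{cuts}. A cut $t$ determines $\xi$ and the word $f(t):=f(x)\rs\xi$, so $f$ is continuous.

Let $[s]\in\silver$, and let $T$ be the tree of initial segments of its members. A cut $t\in T$ is \emph{rich} if $s$ has at least $\mu$ stars in the interval $[|t|,\ell(t))$.

\begin{claim}
Every cut $t\in T$ extends to a rich cut in $T$.
\end{claim}

\begin{proof}[Proof of Claim]
Choose $|t|<\delta<\delta'<\delta''$ so that each of $[|t|,\delta)$, $[\delta,\delta')$ and $[\delta',\delta'')$ contains at least $\mu$ stars. Then $t$ has $\kappa$ extensions of length $\delta$ in $T$, so there is $x\in[s]$ extending $t$ with $n(x\rs\delta)\ge\delta''$. Let $\beta$ be the largest of the ordinals $\beta_\xi$ of $x$ that is at most $\delta'$. Then $\beta\ge|t|$ and $\ell(x\rs\beta)>\delta'$. If $\beta<\delta$, the interval $[\beta,\ell(x\rs\beta))$ includes $[\delta,\delta')$. Otherwise $\ell(x\rs\beta)>n(x\rs\delta)$, and it includes $[\delta',\delta'')$.
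\end{proof}

If $t$ is rich and $\xi<\kappa$, the choice of $c$ gives a cut $t'\supseteq t$ in $T$, of length $\ell(t)$, with $f(t')=f(t)\conc\xi$. The union of a short chain of cuts in $T$ is a cut in $T$. Using the Claim at every step, we can therefore choose rich cuts $t_u\in T$ for $u\in\kappa^{<\kappa}$, increasing with $u$, such that $f(t_{u\conc\xi})\supseteq f(t_u)\conc\xi$. Now $u\mapsto f(t_u)$ is a full scheme, and
\[
\textstyle\bigcup_{\alpha<\kappa} f(t_{x\rs\alpha})\longmapsto\bigcup_{\alpha<\kappa} t_{x\rs\alpha}
\]
is a continuous section from its body into $[s]$.
\end{proof}

Theorem \ref{thm:silver-miller}(a) follows from Lemmas \ref{lem:transfer} and \ref{lem:silver-full} and Remark \ref{rem:easy}.

\begin{lemma}\label{lem:miller-full}
If $\kappa=\mu^+$, then $\miller\red\fullmiller$ holds with sections.
\end{lemma}

\begin{proof}
We recall Sierpi\'nski's onto mapping principle (see \cite{EHM66}): there are $h_i:\kappa\to\kappa$, $i<\mu$, such that every $E\in[\kappa]^\kappa$ is mapped onto $\kappa$ by some $h_i$. Indeed, list $\kappa^\mu$ as $\{g_\eta:\eta<\kappa\}$, choose surjections $b_\xi:\mu\to\xi+1$, and put $h_i(\xi):=g_{b_\xi(i)}(i)$. If no $h_i$ maps $E$ onto $\kappa$, there is $\eta$ with $g_\eta(i)\notin h_i[E]$ for all $i$. Taking $\xi\in E$ above $\eta$ and $i$ with $b_\xi(i)=\eta$ gives a contradiction.

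Put $f_i(x):=h_i\circ x$, and let $T$ be the tree of a member of $\miller$. Call a node \emph{$i$-full} if $h_i$ maps the set of its successor letters onto $\kappa$. Every splitting node is $i$-full for some $i$. There are $i$ and a node above which the $i$-full nodes are dense. Otherwise we could build a chain of $\mu$ nodes whose $i$th member has no $i$-full extension, and its union would have no splitting extension.

For this $i$, recursively choose $i$-full nodes $t_u$, increasing with $u\in\kappa^{<\kappa}$, such that $h_i(t_{u\conc\xi}(|t_u|))=\xi$. Then $u\mapsto h_i\circ t_u$ is a full scheme, and we get a section as in the previous proof.
\end{proof}

\section{Good models and generic cubes}\label{sec:good}

Let $V\models\mathrm{ZFC}$. From now on $\lambda$ is either $\kappa^+$ or an inaccessible cardinal above $\kappa$, and $G$ is $\levy$-generic over $V$. For $\lambda=\kappa^+$ this amounts to adding $\kappa^+$ Cohen $\kappa$-reals. We work in $V[G]$, and definability refers to $(V[G],\in,V)$.

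Let $W$ be the class of sets that are hereditarily definable from parameters in $V\cup\On^\kappa$. It is a model of ZF that is closed under $\kappa$-sequences in $V[G]$, so it satisfies $\DC_\kappa$. Theorems \ref{thm:main} and \ref{thm:diagram} refer to the case where $\lambda$ is inaccessible.

\begin{definition}
A model $M=V[b]$, with $b\in\lambda^\kappa$, is \emph{good} if $V[G]$ is a $\levy$-generic extension of $M$. Let $M$ be good and let $\Lambda\in M$ have size $<\lambda$. A sequence $g\in\Lambda^\kappa$ is \emph{good over} $M$ if it is $\Lambda^{<\kappa}$-generic over $M$ and $M[g]$ is good.
\end{definition}

Every good model is included in $W$ and contains all words made of its own elements. We use the standard absorption theorem: if $\kappa\le\nu=\nu^{<\kappa}$ and $\mathbb R$ is a ${<}\kappa$-closed poset of size at most $\nu$, then $\mathbb R\times\nu^{<\kappa}$ is forcing equivalent to $\nu^{<\kappa}$ (see \cite[Section 14]{Cu10}). Together with the $\lambda$-chain condition, it gives (a)--(c) below.

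\begin{fact}\label{fact}
Let $M$ be good.
\begin{itemize}
\item[(a)] Every $w\in\On^\kappa$ lies in $M[g]$ for some $\nu<\lambda$ and some $g\in\nu^\kappa$ that is good over $M$.
\item[(b)] If $M$ is a generic extension of $V[b]$, $b\in\lambda^\kappa$, by a ${<}\kappa$-closed poset of size $<\lambda$, then $V[b]$ is good.
\item[(c)] If $\Lambda\in M$ is nonempty and of size $<\lambda$, every word over $\Lambda$ extends to a sequence that is good over $M$.
\item[(d)] Let $g$ be good over $M$, and let $\theta(g)$ be a true statement with parameters in $M$. Then there is a word $t\subseteq g$ such that $\theta(g')$ is true for every $g'\supseteq t$, over the same alphabet, that is good over $M$.
\end{itemize}
\end{fact}

For (d), weak homogeneity shows that in $M[g]$ the trivial condition of $\levy$ forces $\theta(g)$; take $t$ forcing this over $M$. By (a), any $\kappa$ many good models are included in one, and each member of $W$ is \emph{definable over} some good $M$, that is, definable from parameters in $M$.

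We call $(g,h)$ a \emph{good pair} over $M$ if both alphabets are in $M$, $g$ is good over $M$, and $h$ is good over $M[g]$. By (b) and the product lemma, $(h,g)$ is then a good pair too.

The next lemma is the form we need of the good quotient argument of \cite{Sc17} and \cite{La15}.

\begin{lemma}\label{lem:cube}
Let $s\in(\Sigma\cup\{*\})^\kappa$ be good over $M$. Then every $y\in[s]$ is good over $M$.
\end{lemma}

\begin{proof}
Choose $k\in\nu^\kappa$ good over $M[s]$ with $y\in M[s,k]$. In $M$, let $\dot y$ be a name for $y$ in the poset $(\Sigma\cup\{*\})^{<\kappa}\times\nu^{<\kappa}$, forced to be a filling of the first generic. Let $D$ be the set of conditions $(r,u)$ that decide $\dot y\rs|r|$, and let $\pi(r,u)$ be the decided value. A recursion of length $\omega$ shows that $D$ is dense. Also, $D$ is closed under unions of decreasing sequences of length $<\kappa$, and $\pi$ commutes with these unions.

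If $(r,u)\in D$ and $v\in\Sigma^{<\kappa}$, then $(r\conc v,u)\in D$ and $\pi(r\conc v,u)=\pi(r,u)\conc v$. So $\pi:D\to\Sigma^{<\kappa}$ is a projection. Hence $y$ is generic over $M$, and $M[s,k]$ is a generic extension of $M[y]$ by $\{d\in D:\pi(d)\subseteq y\}$. This poset is ${<}\kappa$-closed, and Fact \ref{fact}(b) applies.
\end{proof}

For a tree family $\QQ\in W$ put
\[
\mathcal I_\QQ:=\{D\in W: D\subseteq\kappa^\kappa\text{ and $D$ includes no member of }\QQ\}.
\]

\begin{corollary}\label{cor:ideal}
In $W$, $\Cont(\QQ)$ holds and $\mathcal I_\QQ$ is closed under well-ordered unions. In particular $M\cap\kappa^\kappa\in\mathcal I_\QQ$ for every good $M$.
\end{corollary}

\begin{proof}
Let $F:\Sigma^\kappa\to\On$ be definable over a good $M$, and let $s$ be a pattern good over $M$. By Lemma \ref{lem:cube} and Fact \ref{fact}(d), $F\rs[s]$ is locally constant. Applied to the coordinates of a function into $\kappa^\kappa$, this gives $\Cont(\QQ)$.

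Now suppose that a well-ordered union $\bigcup_\xi D_\xi$ in $W$ includes a member of $\QQ$, with parametrization $e$. The least $\xi$ with $e(x)\in D_\xi$ is constant for $x$ in some cube $C$. For this value, $D_\xi$ includes $e[C]\in\QQ$. Finally, $M\cap\kappa^\kappa$ is a well-ordered union of singletons in $W$.
\end{proof}

\section{Prediction and thin sets}\label{sec:thin}

Stationarity is always understood in $V[G]$.

\begin{definition}
Let $M$ be good. A partial function $\varphi$ on $\kappa$ is $M$-\emph{predictable} if its domain is stationary and there are a function $F\in M$ and a sequence $w\in\On^\kappa$ such that
\[
\dom\varphi=\{\delta<\kappa:w\rs\delta\in\dom F\}\quad\text{and}\quad\varphi(\delta)=F(w\rs\delta).
\]
\end{definition}

The rule $F$ must lie in $M$, but $w$ is arbitrary. By coordinatewise coding, $F$ may be given the first $\delta$ terms of any finitely many $\kappa$-sequences of elements of $M$. The basic fact is that a good generic often continues in any way that was predicted for it.

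\begin{lemma}\label{lem:fresh}
Let $g\in\Lambda^\kappa$ be good over $M$. Let $\varphi$ be $M$-predictable, with $g\rs\delta\subseteq\varphi(\delta)\in\Lambda^{<\kappa}$ for all $\delta\in\dom\varphi$. Then $\varphi(\delta)\subseteq g$ for stationarily many $\delta\in\dom\varphi$.
\end{lemma}

\begin{proof}
Let $F,w$ witness predictability. View $V[G]$ as a generic extension of $M$ by $\Lambda^{<\kappa}\times\levy$, with first generic $g$. If the conclusion fails, there are a name $\dot w$ for $w$, a name $\dot C$, and a condition $r_0$ in the generic filter forcing that $\dot C$ is a club and that no $\delta\in\dot C$ satisfies $\dot w\rs\delta\in\dom F$ and $F(\dot w\rs\delta)\subseteq\dot g$.

In $V[G]$, build a decreasing sequence $r_\alpha=(t_\alpha,c_\alpha)$, $\alpha<\kappa$, in the generic filter, taking unions at limits. Let $r_{\alpha+1}$ decide $\dot w(\alpha)$, force some ordinal $\gamma_\alpha>\alpha$ into $\dot C$, and satisfy $|t_{\alpha+1}|>\alpha$. As $\dom\varphi$ is stationary, it contains a limit $\delta$ with $|t_\alpha|,\gamma_\alpha<\delta$ for all $\alpha<\delta$. Then $t_\delta=g\rs\delta$, and $r_\delta$ forces $\delta\in\dot C$ and $\dot w\rs\delta=w\rs\delta$. The condition $(\varphi(\delta),c_\delta)$ extends $r_\delta$ and forces $F(\dot w\rs\delta)\subseteq\dot g$, contrary to the choice of $r_0$.
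\end{proof}

\begin{definition}
For good models $M,N$, let $K(N/M)$ be the set of all $z\in\kappa^\kappa$ with the following property: for every $M$-predictable $\varphi$ with values in $\kappa$, the function $\delta\mapsto z\rs\varphi(\delta)$ has an $N$-predictable restriction. A set is $M$-\emph{thin} if it is included in $K(N/M)$ for some good $N$.
\end{definition}

So $z\in K(N/M)$ means that $N$ can often forecast $z$ as far as $M$ asks. Clearly $K(N/M)$ increases with $N$ and decreases with $M$, and
\begin{equation}\label{eq:basic}
N\cap\kappa^\kappa\subseteq K(N/M)\qquad\text{whenever }M\subseteq N.
\end{equation}
It follows that singletons are $M$-thin, that a union of $\kappa$ many $M$-thin sets is $M$-thin, and that $N$-thin sets are $M$-thin when $M\subseteq N$.

\begin{lemma}\label{lem:pair}
Let $(g,h)$ be a good pair over $M$. Then
\begin{itemize}
\item[(a)] $K(M[g]/M)\cap M[h]\subseteq M$;
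\item[(b)] $K(M[g]/M)\subseteq K(M[g,h]/M[h])$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $z\in K(M[g]/M)$.

(a) Suppose that $z=\dot z[h]\notin M$, where $\dot z\in M$ is a name for an element of $\kappa^\kappa$. No $h\rs\delta$ decides all of $\dot z$. So, by a rule in $M$ applied to $h\rs\delta$, we can choose $\alpha_\delta<\kappa$ and two extensions of $h\rs\delta$ that decide $\dot z\rs\alpha_\delta$ differently. The function $\delta\mapsto\alpha_\delta$ is $M$-predictable. Hence $\delta\mapsto z\rs\alpha_\delta$ is $M[g]$-predictable on some stationary set $S$.

For $\delta\in S$, let $t_\delta$ be the first of the two extensions that forces $\dot z\rs\alpha_\delta\ne z\rs\alpha_\delta$. Then $\delta\mapsto t_\delta$ is $M[g]$-predictable. Lemma \ref{lem:fresh}, applied to $h$ over $M[g]$, gives $\delta\in S$ with $t_\delta\subseteq h$. This contradicts $z=\dot z[h]$.

(b) Let $\varphi$ be $M[h]$-predictable with values in $\kappa$, as witnessed by $\dot F[h]$ and $w$, with $\dot F\in M$. By a rule in $M$ applied to $(h\rs\delta,w\rs\delta)$, choose, whenever possible, a word $t_\delta\supseteq h\rs\delta$ and $\alpha_\delta<\kappa$ such that $t_\delta$ forces that $\dot F(w\rs\delta)$ is defined and equal to $\alpha_\delta$. This is possible for every $\delta\in\dom\varphi$, so $\delta\mapsto\alpha_\delta$ is $M$-predictable. Hence $\delta\mapsto z\rs\alpha_\delta$ is $M[g]$-predictable on some stationary set $S$, and so is $\delta\mapsto t_\delta$.

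By Lemma \ref{lem:fresh} over $M[g]$, the set $S':=\{\delta\in S:t_\delta\subseteq h\}$ is stationary. For $\delta\in S'$ we have $\delta\in\dom\varphi$ and $\varphi(\delta)=\alpha_\delta$. A rule in $M[g,h]$ can test whether $t_\delta\subseteq h$, so the restriction of $\delta\mapsto z\rs\varphi(\delta)$ to $S'$ is $M[g,h]$-predictable.
\end{proof}

The next lemma is the reason for the definition. Most points $y$ of a generic cube $[s]$ lie outside $M[s]$, and no good model contains them all. Nevertheless, for the purposes of thinness, $M[s]$ behaves as if it did.

\begin{lemma}\label{lem:key}
Let $s\in(\Sigma\cup\{*\})^\kappa$ be good over $M$, and let $y\in[s]$. Then
\begin{itemize}
\item[(a)] $M[y']\cap\kappa^\kappa\subseteq K(M[s]/M[y])$ for every $y'\in[s]$;
\item[(b)] every $M[s]$-thin set is $M[y]$-thin.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both $y$ and $y'$ are good over $M$, by Lemma \ref{lem:cube}. Let $z=\dot z[y']$, where $\dot z\in M$ is a name for an element of $\kappa^\kappa$. Let $\varphi$ be $M[y]$-predictable with values in $\kappa$, as witnessed by $\dot F[y]$ and $w$. By a rule in $M$ applied to $(y\rs\delta,y'\rs\delta,w\rs\delta)$, choose, whenever possible, words $v_\delta\in\Sigma^{<\kappa}$ and $u_\delta\in\kappa^{<\kappa}$ such that
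\[
(y\rs\delta)\conc v_\delta\Vdash\dot F(w\rs\delta)=|u_\delta|
\qquad\text{and}\qquad
(y'\rs\delta)\conc v_\delta\Vdash u_\delta\subseteq\dot z .
\]
This is possible for each $\delta\in\dom\varphi$: follow $y$ until $\dot F(w\rs\delta)$ is decided, and then lengthen the word until enough of $\dot z$ is decided on the other side.

The function $\delta\mapsto(s\rs\delta)\conc v_\delta$ is $M$-predictable. By Lemma \ref{lem:fresh}, the set $S:=\{\delta:(s\rs\delta)\conc v_\delta\subseteq s\}$ is stationary. Since $v_\delta$ has no stars, for $\delta\in S$ both $y$ and $y'$ continue by $v_\delta$ at $\delta$. Thus $\delta\in\dom\varphi$ and $u_\delta=z\rs\varphi(\delta)$. The restriction of $\delta\mapsto u_\delta$ to $S$ is $M[s]$-predictable, as required.

(b) Apply (a) to the constant zero sequence and take lengths. We see that every $M[y]$-predictable function with values in $\kappa$ has an $M[s]$-predictable restriction. Hence $K(N/M[s])\subseteq K(N/M[y])$ for every good $N$.
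\end{proof}

\section{Adding a non-measurable set}\label{sec:forcing}

Let $\mathcal I\in W$ be, in $W$, an ideal on $\kappa^\kappa$. We call it \emph{admissible} if it is closed under unions of length $\kappa$ and contains $M\cap\kappa^\kappa$ for every good $M$. By Corollary \ref{cor:ideal}, finite intersections of ideals $\mathcal I_\QQ$ are admissible.

\begin{definition}
For admissible $\mathcal I$, the conditions of $\BB_{\mathcal I}$ are the triples $p=(M_p,a_p,B_p)$ such that $M_p$ is a good model, $a_p\subseteq\kappa^\kappa$ has size at most $\kappa$, $B_p\in\mathcal I$, and $a_p\cap B_p=\emptyset$. We put $q\le p$ iff
\begin{enumerate}
\item $a_q\supseteq a_p$ and $B_q\supseteq B_p$;
\item $B_q\setminus B_p$ is $M_p$-thin;
\item every $M_q$-thin set is $M_p$-thin.
\end{enumerate}
\end{definition}

Formally $M_p$ is given by a sequence $b\in\lambda^\kappa$ with $M_p=V[b]$, so that $\BB_{\mathcal I}\in W$. The pairs $(a_p,B_p)$ are the familiar approximations to a Luzin set: $a_p$ goes into the generic set and $B_p$ stays out. The model $M_p$ limits what may be kept out later. Clause 3 holds whenever $M_p\subseteq M_q$, but it will be essential that inclusion is not required.

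Clauses 2 and 3 together make $\le$ transitive. A decreasing sequence of length at most $\kappa$ has a lower bound: take unions in the last two coordinates, and a good model including all the models that occur.

Let $H$ be $\BB_{\mathcal I}$-generic over $V[G]$, and put $Y:=\bigcup_{p\in H}a_p$. By closure, every $\kappa$-sequence of elements of $W$ in $V[G][H]$ lies in $W$. Applying this to sequences of names, we see that $W[H]$ is closed under $\kappa$-sequences in $V[G][H]$. So $W[H]$ satisfies $\mathrm{ZF}+\DC_\kappa$ and has the same $\kappa$-sequences of ordinals as $W$. Below, names are taken from $W$, and forcing with $\BB_{\mathcal I}$ is over $W$.

\begin{lemma}\label{lem:split}
Let $D\in W$ be a subset of $\kappa^\kappa$. If $D$ has more than $\kappa$ elements in $V[G]$, then $D\not\subseteq Y$. If $D\notin\mathcal I$, then $D\cap Y\ne\emptyset$. Consequently, if $\mathcal I\subseteq\mathcal I_\QQ$, then $\Meas(\QQ)$ fails in $W[H]$.
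\end{lemma}

\begin{proof}
Let $p$ be a condition. In the first case, add a point of $D\setminus a_p$ to $B_p$. In the second, $a_p\cup B_p\in\mathcal I$, so we can add a point of $D\setminus(a_p\cup B_p)$ to $a_p$. Both steps give extensions of $p$. If $\mathcal I\subseteq\mathcal I_\QQ$, both cases apply to every member of $\QQ$.
\end{proof}

In the terminology of \cite{LZ20}, the next lemma provides the balanced conditions.

\begin{lemma}\label{lem:balance}
Let $p=(M,a,B)$ be a condition such that $\mathcal I$, $a$ and $B$ are definable over $M$, and $M\cap\kappa^\kappa\subseteq a\cup B$. Then $p$ decides every sentence of the forcing language whose names are definable over $M$.
\end{lemma}

\begin{proof}
Suppose that $q_i=(M_i,a_i,B_i)\le p$, for $i<2$, decide such a sentence in opposite ways. By Fact \ref{fact}(a), choose $g_i$ good over $M$ such that $q_i$ is definable over $M[g_i]$ and
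\begin{equation}\label{eq:bal}
M_i\subseteq M[g_i],\qquad a_i\subseteq M[g_i],\qquad B_i\setminus B\subseteq K(M[g_i]/M).
\end{equation}
Fix a definition of $q_i$ from $g_i$ and parameters in $M$. Consider the statement about $g_i$ that this definition yields a condition below $p$ which satisfies \eqref{eq:bal} and decides the sentence in the $i$th way. By Fact \ref{fact}(d), it remains true of all good sequences extending some word. By Fact \ref{fact}(c), used twice, we may therefore assume that $(g_0,g_1)$ is a good pair over $M$. We show that
\[
r:=(M[g_0,g_1],\ a_0\cup a_1,\ B_0\cup B_1)
\]
is a common extension of $q_0$ and $q_1$, which is a contradiction.

Suppose that $z\in a_1\cap B_0$. Then $z\notin B$ because $B\subseteq B_1$, and $z\notin a$ because $a\subseteq a_0$. So $z\notin M$. But $z\in K(M[g_0]/M)\cap M[g_1]$ by \eqref{eq:bal}, contrary to Lemma \ref{lem:pair}(a). By symmetry $a_0\cap B_1=\emptyset$ as well, so $r$ is a condition.

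By Lemma \ref{lem:pair}(b), the set $B_0\setminus B_1\subseteq B_0\setminus B$ is $M[g_1]$-thin, and hence $M_1$-thin. Also $M_1\subseteq M[g_0,g_1]$. Thus $r\le q_1$, and symmetrically $r\le q_0$.
\end{proof}

\begin{lemma}\label{lem:main}
Let $p$ force that $\tau$ is a function from $\Sigma^\kappa$ to $\kappa^\kappa$. Let $M\supseteq M_p$ be a good model over which $\mathcal I$, $p$ and $\tau$ are definable, and let $s\in(\Sigma\cup\{*\})^\kappa$ be good over $M$. Suppose that $A\in W$ is a nonempty subset of $[s]$ and that
\[
R(A):=\bigcup_{y\in A}M[y]\cap\kappa^\kappa\in\mathcal I.
\]
Then some $q\le p$ forces that $\tau\rs A$ is continuous.
\end{lemma}

\begin{proof}
Write $a=a_p$ and $B=B_p$. For $y\in\Sigma^\kappa$ good over $M$, put
\[
p_y:=\bigl(M[y],\ a,\ B\cup((M[y]\cap\kappa^\kappa)\setminus a)\bigr).
\]
This is a condition, and $p_y\le p$ by \eqref{eq:basic}. By Lemma \ref{lem:balance}, it decides each sentence $\tau(y)(\alpha)=\beta$. So there is $F(y)\in\kappa^\kappa$ such that $p_y\Vdash\tau(y)=F(y)$. The function $F$ is definable over $M$. By Lemma \ref{lem:cube} and Fact \ref{fact}(d), it is defined and continuous on $[s]$.

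Now put
\[
q:=\bigl(M[s],\ a,\ B\cup(R(A)\setminus a)\bigr).
\]
This is a condition because $R(A)\in\mathcal I$. For every $y\in A$ we have $q\le p_y$: clause 1 is clear, clause 2 is Lemma \ref{lem:key}(a), and clause 3 is Lemma \ref{lem:key}(b). Hence $q\le p$ and $q\Vdash\tau\rs A=F\rs A$.
\end{proof}

\begin{remark}\label{rem:names}
Let $\mathcal N\in M$ be the set of nice $\Sigma^{<\kappa}$-names for elements of $\kappa^\kappa$. Each $\dot z\in\mathcal N$ gives a continuous map $f_{\dot z}(y):=\dot z[y]$ on $[s]$, and
\[
R(A)=\bigcup_{\dot z\in\mathcal N}f_{\dot z}[A].
\]
This union is well-ordered in $W$. By Corollary \ref{cor:ideal}, $R(A)\in\mathcal I_\QQ$ as soon as no $f_{\dot z}[A]$ includes a member of $\QQ$. If $\lambda$ is inaccessible, then $\mathcal N$ has size $\kappa$ in $W$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\lambda$ is inaccessible. We begin with the last assertion. Force with $\BB_{\mathcal I}$ for $\mathcal I:=\bigcap_j\mathcal I_{\QQ_j}$. Then $W[H]$ is tame, and every $\Meas(\QQ_j)$ fails there by Lemma \ref{lem:split}.

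Let $\PP$ be a tree family on $\Sigma^\kappa$ with $\PP\nred\QQ_j$ for all $j$. Given $p$ and $\tau$, take $M$ and $s$ as in Lemma \ref{lem:main}, and let $A_0:=[s]\in\PP$. Suppose that $A_{j-1}\in\PP$ is a subset of $[s]$, with parametrization $e$. The $\kappa$ many maps $f_{\dot z}\circ e$ do not witness $\PP\red\QQ_j$. So there is $A'\in\PP$ whose image under each of them includes no member of $\QQ_j$. Put $A_j:=e[A']\subseteq A_{j-1}$. Then $A_j\in\PP$, and $R(A_j)\in\mathcal I_{\QQ_j}$ by Remark \ref{rem:names}. After $n$ steps we have $R(A_n)\in\mathcal I$, and Lemma \ref{lem:main} gives $q\le p$ forcing that $\tau\rs A_n$ is continuous. By density, $\Cont(\PP)$ holds in $W[H]$.

The case $n=1$ proves (iii)$\Rightarrow$(i), and (ii)$\Rightarrow$(iii) is Lemma \ref{lem:transfer}(a).

For (i)$\Rightarrow$(ii), let $(f_i)_{i<\kappa}$ witness $\PP\red\QQ$. Work in a tame extension satisfying $\Cont(\PP)$, and let $F:\kappa^\kappa\to\kappa^\kappa$. As in Lemma \ref{lem:transfer}(c), there is $A\in\PP$ on which every $F\circ f_i$ is continuous. Choose $i$ and $C\in\QQ$ with $C\subseteq f_i[A]$. The continuous function $(F\circ f_i)\rs A$ is determined by $A$ and a subset of $\kappa^{<\kappa}\times\kappa\times\kappa$, so it belongs to $W$. Hence $F\rs C\in W$. Let $e\in W$ parametrize $C$. By Corollary \ref{cor:ideal}, $F\circ e$ is continuous on some $C'\in\QQ$, and so $F$ is continuous on $e[C']\in\QQ$.
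\end{proof}

\section{Silver vs Miller}\label{sec:silver}

The arguments of this section work for both choices of $\lambda$. Taking $\lambda=\kappa^+$, no large cardinal above $\kappa$ is used.

\begin{proof}[Proof of Theorem \ref{thm:silver-miller}(b)]
Let $\kappa$ be inaccessible, and force with $\BB_{\mathcal I}$ for $\mathcal I=\mathcal I_\miller$. By Lemma \ref{lem:split}, $\Meas(\miller)$ fails in $W[H]$.

Let $s\in\{0,1,*\}^\kappa$ be good over a good model $M$. Fix $\dot z\in\mathcal N$ and $\alpha<\kappa$. We use the density argument of \cite{La15}. A pattern of length $<\kappa$ has fewer than $\kappa$ fillings. Treating them one at a time, we can append a word without stars so that every filling of the longer pattern decides $\dot z(\alpha)$. By genericity, some initial segment of $s$ has this property. Hence $\{f_{\dot z}(y)(\alpha):y\in[s]\}$ has size $<\kappa$ for every $\alpha$, and the range of $f_{\dot z}$ includes no member of $\miller$. By Remark \ref{rem:names}, $R([s])\in\mathcal I$. Lemma \ref{lem:main} now gives $\Cont(\silver)$.

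For $\Meas(\statsilver)$, let $X\subseteq2^\kappa$ be in $W[H]$, and let $[r]$ be a cube whose set $S$ of stars is stationary. By density, we find a good $M\ni r$ and $s$ good over $M$ such that the characteristic function of $e_r^{-1}[X]$ is continuous on $[s]$. It is constant on a cube $[s']$ obtained by filling boundedly many stars of $s$. So the cube $e_r[[s']]\subseteq[r]$ is homogeneous for $X$.

The set $S'$ of all $\delta\in S$ such that $S\cap\delta$ has order type $\delta$ is stationary and belongs to $M$. By Lemma \ref{lem:fresh}, $s(\delta)=*$ for stationarily many $\delta\in S'$. All sufficiently large such $\delta$ are stars of $e_r[[s']]$, so this cube is in $\statsilver$.
\end{proof}

The opposite implication fails at every $\kappa$. The \emph{code} of a continuous $f:\kappa^\kappa\to\kappa^\kappa$ is the set of triples $(t,\gamma,\eta)$ such that $f(x)(\gamma)=\eta$ for all $x\in U_t$.

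\begin{lemma}\label{lem:full-silver}
For every good $N$ there is $A\in\fullmiller$ such that $f[A]$ includes no member of $\silver$ whenever $f:\kappa^\kappa\to\kappa^\kappa$ is continuous with code in $N$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of finite partial functions from $\kappa^{<\kappa}$ to $\kappa$, and let $g\in\Lambda^\kappa$ be good over $N$. Put
\[
A:=\{x\in\kappa^\kappa:\ x(\alpha)=g(\alpha)(x\rs\alpha)\text{ whenever }x\rs\alpha\in\dom g(\alpha)\}.
\]
The tree of $A$ is closed under short unions, and each node has either one successor or all of them. By genericity, $g(\alpha)=\emptyset$ for unboundedly many $\alpha$. So $A\in\fullmiller$.

Suppose that $f[A]$ includes $C\in\silver$. If $C$ were a subset of $N$, its pattern would be in $N$, and then so would every element of $2^\kappa$. We can therefore choose $x,x'\in A$ such that $f(x)\notin N$, and $f(x)$ and $f(x')$ differ at exactly one coordinate $\beta$.

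Let $\delta$ be so large that $x\rs\delta\ne x'\rs\delta$ and the $\beta$th coordinate of $f$ is constant on $U_{x\rs\delta}$. Since $f(x)\notin N$, some other coordinate $\gamma$ of $f$ is not constant on $U_{x\rs\delta}$. So there are words $t\supseteq x\rs\delta$ and $t'\supseteq x'\rs\delta$ of equal length such that the $\gamma$th coordinate of $f$ takes two different constant values on $U_t$ and $U_{t'}$. Choose $\gamma,t,t'$ by a rule in $N$ applied to $(x\rs\delta,x'\rs\delta)$. Let $\varphi(\delta)$ extend $g\rs\delta$ by
\[
\varphi(\delta)(\alpha):=\{(t\rs\alpha,t(\alpha)),\ (t'\rs\alpha,t'(\alpha))\}\qquad(\delta\le\alpha<|t|).
\]
This is $N$-predictable, so $\varphi(\delta)\subseteq g$ for some $\delta$ by Lemma \ref{lem:fresh}. For that $\delta$, induction on $\alpha$ gives $t\subseteq x$ and $t'\subseteq x'$. Then $f(x)$ and $f(x')$ differ at $\gamma\ne\beta$, a contradiction.
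\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}(a)]
Force with $\BB_{\mathcal I}$ for $\mathcal I=\mathcal I_\silver$, so that $\Meas(\silver)$ fails. Take $M$ and $s$ as in Lemma \ref{lem:main}, with $\Sigma=\kappa$. The code of each $f_{\dot z}\circ e_s$ is computed from $s$ and the forcing relation of $M$, so it lies in $M[s]$. Let $A$ be given by Lemma \ref{lem:full-silver} for $N=M[s]$. Then $e_s[A]\in\fullmiller$, and $R(e_s[A])\in\mathcal I$ by Remark \ref{rem:names}. Lemma \ref{lem:main} gives $\Cont(\fullmiller)$.
\end{proof}

\paragraph{The Banach--Mazur game.}
The game for a set $X\subseteq\kappa^\kappa$ has $\kappa$ rounds. In each round, including the limit rounds, player I and then player II choose a nonempty word. Player I wins iff the concatenation of all the words is in $X$.

\begin{proof}[Proof of Theorem \ref{thm:full}(b)]
Let $\mathcal I$ consist of the $V$-thin sets in $W$. It is admissible by \eqref{eq:basic}. In Lemma \ref{lem:main} we always have $R([s])\subseteq K(M[s]/V)$, by Lemma \ref{lem:key}(a). So in $W[H]$ every function $\Sigma^\kappa\to\kappa^\kappa$ is continuous on a cube, and $\Cont(\PP)$ holds for every tree family.

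We show that the game for $Y$ is undetermined. Every strategy $\sigma$ lies in $W$, and so does the set $O_\sigma$ of outcomes of plays that follow it. If $\sigma$ is a strategy for I, then $O_\sigma$ has $2^\kappa$ elements, and $O_\sigma\not\subseteq Y$ by Lemma \ref{lem:split}.

Let $\sigma$ be a strategy for II. By the same lemma, it suffices to show that $O_\sigma\notin\mathcal I$. Otherwise there is $g$ good over $V$ with $\sigma\in V[g]$ and $O_\sigma\subseteq K(V[g]/V)$. Take $h\in\kappa^\kappa$ good over $V[g]$. At the start of any round, the words that can be reached by a move of I and the reply of $\sigma$ form a set in $V[g]$ that is dense above the current word. So I can keep the play along $h$, and $h\in O_\sigma$. As $h\notin V$, this contradicts Lemma \ref{lem:pair}(a).
\end{proof}

\section{Sacks, Miller and full Miller}\label{sec:miller}

Two non-reductions remain, and one construction gives both.

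\begin{lemma}\label{lem:narrow}
In $W$ we have $\sacks\nred\miller$. If $\kappa$ is weakly compact in $V[G]$, then also $\miller\nred\fullmiller$.
\end{lemma}

\begin{proof}
We argue in $V[G]$; the scheme we build is coded by a $\kappa$-real and so lies in $W$. Let $\Sigma=2$ for the first assertion and $\Sigma=\kappa$ for the second. Let $f_i:\Sigma^\kappa\to\kappa^\kappa$, $i<\kappa$, be continuous.

For a set $D$ of sequences and a word $w$, let $\mathrm{Succ}(w,D)$ be the set of all $\gamma$ such that $w\conc\gamma$ is an initial segment of a member of $D$. When $\Sigma=2$, call $D$ \emph{narrow} if all these sets have at most two elements. When $\Sigma=\kappa$, call $D$ narrow if none of them is $\kappa$. By Corollary \ref{cor:ideal}, it suffices to find a scheme with body $A$ such that each $f_i[A]$ is a union of at most $\kappa$ narrow sets from $W$.

We define $t_u$ by recursion on $|u|$. Start from the word prescribed at the previous step, or from the union of the earlier words if $|u|$ is not a successor. Extend it to $t_u$ so that each $f_i$ with $i\le|u|$ is either constant on $U_{t_u}$ or constant on no cone inside $U_{t_u}$. In the latter case $i$ is \emph{active} at $u$. The fibres of an active $f_i$ are closed and nowhere dense in $U_{t_u}$. So we can recursively choose $x_\xi\supseteq t_u\conc\xi$, for $\xi\in\Sigma$, such that $\xi\mapsto f_i(x_\xi)$ is injective for every active $i$.

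\begin{claim}
There are $E\subseteq\Sigma$ with $|E|=|\Sigma|$ and words $w^i_\xi\subseteq f_i(x_\xi)$ such that, for each active $i$, the words $w^i_\xi$ with $\xi\in E$ are pairwise incomparable and form a narrow set.
\end{claim}

\begin{proof}[Proof of Claim]
This is clear for $\Sigma=2$. For $\Sigma=\kappa$, let $d_i(\xi,\eta)$ be the first coordinate at which $f_i(x_\xi)$ and $f_i(x_\eta)$ differ. By weak compactness there is $E'\in[\kappa]^\kappa$ such that, for each active $i$, the order relations among
\[
d_i(\xi,\eta),\quad d_i(\xi,\zeta),\quad d_i(\eta,\zeta)
\]
are the same for all $\xi<\eta<\zeta$ in $E'$. The least of the three values occurs at least twice. The first cannot be strictly the largest, as this would give an infinite descending sequence of ordinals. Nor can the second: for $\xi_0<\xi_1<\xi_2<\xi_3$ in $E'$ we would get $d_i(\xi_0,\xi_2)=d_i(\xi_2,\xi_3)=d_i(\xi_1,\xi_2)<d_i(\xi_0,\xi_2)$.

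So $d_i(\xi,\eta)$ depends only on $\xi$, and as a function $d_i(\xi)$ it is constant or strictly increasing on $E'$. The words $w^i_\xi:=f_i(x_\xi)\rs(d_i(\xi)+1)$ are pairwise incomparable. In the increasing case they branch in at most two directions at any node. In the constant case they all branch at one node, in different directions, and removing one of them omits a direction. Hence $E:=E'\setminus\{\min E'\}$ works.
\end{proof}

For $\xi\in E$, choose an initial segment of $x_\xi$, longer than $t_u$, whose cone is mapped into $U_{w^i_\xi}$ by every active $f_i$. Prescribe these words, in the order of $E$, as the starting points for the successors of $u$. This completes the scheme. Write $D^i_u:=\{w^i_\xi:\xi\in E\}$ for the narrow antichain chosen at $u$.

Fix $i<\kappa$ and $u\in\Sigma^i$, and put $D:=f_i[A\cap U_{t_u}]$. We show that $D$ is narrow, which finishes the proof. Let $w$ be a word with $|\mathrm{Succ}(w,D)|\ge2$. Choose $x,x'\in A\cap U_{t_u}$ whose images have $w$ as their longest common initial segment. Let $v\supseteq u$ be longest with $t_v\subseteq x,x'$. Then $i$ is active at every $v'$ with $u\subseteq v'\subseteq v$, and $w$ is a proper initial segment of two members of $D^i_v$.

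Take any $x''\in A\cap U_{t_u}$ with $w\subseteq f_i(x'')$. Suppose that $x''$ branched away from $x$ at some $t_{v'}$ with $v'\subsetneq v$. Then one member of $D^i_{v'}$ would be an initial segment of both $f_i(x)$ and $f_i(x')$, hence of $w$, and another would be an initial segment of $f_i(x'')$. This is impossible, so $t_v\subseteq x''$. Thus $f_i(x'')$ extends a member of $D^i_v$. Since $D^i_v$ is an antichain, that member properly extends $w$. We conclude that $\mathrm{Succ}(w,D)\subseteq\mathrm{Succ}(w,D^i_v)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
The positive assertions are Remark \ref{rem:easy} and Lemmas \ref{lem:silver-full} and \ref{lem:miller-full}. Any $\kappa$ many codes lie in one good model, so Lemma \ref{lem:full-silver} gives $\fullmiller\nred\silver$. For inaccessible $\kappa$, the proof of Theorem \ref{thm:silver-miller}(b) gives a tame extension with $\Cont(\silver)$ and $\neg\Meas(\miller)$. Hence $\silver\nred\miller$ by Theorem \ref{thm:main}, and so $\silver\nred\fullmiller$. The rest is Lemma \ref{lem:narrow}; weak compactness of $\kappa$ is the same in $W$ and in $V[G]$, since they have the same subsets of $\kappa$.
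\end{proof}

\section{Open questions}\label{sec:questions}

Lemma \ref{lem:miller-full} uses infinitely many maps. It gives an implication for $\Cont$, but does not give one for $\Meas$.
\begin{itemize}
\item[Q.1] For successor $\kappa$, does $\Meas(\miller)$ imply $\Meas(\fullmiller)$? More generally, can $\Cont(\PP)$ be replaced by $\Meas(\PP)$ in Theorem \ref{thm:main}(iii)?
\item[Q.2] For which limit cardinals $\kappa$ that are not weakly compact does $\miller\red\fullmiller$ hold?
\end{itemize}
By Lemma \ref{lem:split}, the set $Y$ has no perfect subset. Our models therefore say nothing about the consequences of the stronger dichotomies of \cite{Sc17,SS23}.
\begin{itemize}
\item[Q.3] In $\mathrm{ZF}+\DC_\kappa$, does the determinacy of all Banach--Mazur games of length $\kappa$ imply $\Meas(\silver)$?
\end{itemize}
Finally, the inaccessible $\lambda$ enters Theorem \ref{thm:main} only to make the set of names in Remark \ref{rem:names} have size $\kappa$.
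\begin{itemize}
\item[Q.4] For $\kappa=\omega_1$, is $\mathrm{ZF}+\DC_\kappa+\Meas(\sacks)+\neg\Meas(\miller)$, together with $|\kappa^{<\kappa}|=\kappa$, consistent relative to ZFC alone?
\end{itemize}

\end{document}
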